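# Müller's torsion asymptotics from two heat coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that the analytic torsion of a closed hyperbolic 3-manifold $X$, twisted by the $m$-th symmetric power of the holonomy, satisfies $-\log T_X(\tau_m)=\frac{\operatorname{vol}(X)}{4\pi}m^2+O(m)$. We give a short proof that uses no trace formula, Plancherel formula or semiclassical analysis. Its analytic inputs are the positivity of a scalar heat kernel and the first two heat coefficients of two fixed operators. Uniformity in $m$ comes from three trigonometric inequalities.

## 1. Introduction

Let $G=\mathrm{SL}(2,\mathbb C)$ and $K=\mathrm{SU}(2)$. Let $X=\Gamma\backslash G/K$ be a closed oriented hyperbolic 3-manifold, with $\Gamma\subset G$ discrete, torsion free and cocompact. The representation $\tau_m=\mathrm{Sym}^m\mathbb C^2$ of $G$ defines a flat bundle on $X$. Give it the admissible metric of [MM], recalled in §2, and let $\Delta_p$ be the Hodge Laplacian on $p$-forms with values in this bundle. Put

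$$\Theta(t)=\sum_{p=0}^3(-1)^p\,p\,\operatorname{Tr}e^{-t\Delta_p}.$$

We will see that $\Delta_p>0$ for $m\ge5$. The Ray–Singer torsion is then independent of the metrics [Mü1, Corollary 2.7], and is defined by

$$\log T_X(\tau_m)=\frac12\,\frac{d}{ds}\Big|_{s=0}\left(\frac1{\Gamma(s)}\int_0^\infty\Theta(t)\,t^{s-1}\,dt\right),\tag{1}$$

where the integral is continued meromorphically from large $\operatorname{Re}s$.

**Theorem.** *For every closed oriented hyperbolic 3-manifold $X$,*

$$-\log T_X(\tau_m)=\frac{\operatorname{vol}(X)}{4\pi}(m+1)^2+O(1)\qquad(m\to\infty).$$

*In particular, $-\log T_X(\tau_m)=\frac{\operatorname{vol}(X)}{4\pi}m^2+O(m)$.*

The second statement is Müller's theorem [Mü2, Theorem 1.1]. The first can also be read off from the last formulas of his proof.

### Previous proofs

Müller [Mü2] expresses the torsion as the value at zero of a twisted Ruelle zeta function and applies a functional equation. Both steps rest on the Selberg trace formula.

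The simplest earlier proof I know is that of Müller and Pfaff [MP1, MP2]. They combine a spectral gap of order $m^2$ with heat kernel estimates on the universal cover to compare the torsion with the $L^2$-torsion. They compute the latter using Harish-Chandra's Plancherel formula, the characters of the principal series and Kostant's theorem. Their method works for general compact locally symmetric manifolds and gives a complete expansion with remainder $O(e^{-cm})$.

Bismut, Ma and Zhang [BMZ] obtain the leading term in a much more general setting, using Toeplitz operators and local index theory. Full expansions were obtained by Liu [L] using Bismut's formula for orbital integrals, and by Q. Ma [Ma] using Toeplitz operators.

### What is new

The contribution of this paper is the proof. It does not recover the generality or the exponential remainder of the works above. It proves Müller's theorem in full without closed geodesics, $L^2$-torsion, harmonic analysis on $G$, or a parametrix depending on $m$.

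The proof has three steps.

1. The function $\Theta$ is a weighted second difference of the heat traces of three connection Laplacians, on bundles of ranks $m-1$, $m+1$ and $m+3$.
2. Every linear inequality between characters of $\mathrm{SU}(2)$ also holds between the corresponding heat traces. This reduces all the required estimates to the bundles of ranks 1 and 2.
3. The main term is a sum of two Gamma integrals.

Step 1 uses Kuga's formula [MM], as do the proofs in [Mü2, MP1, MP2]. The use of Step 2 for this problem is, to my knowledge, new. Its ingredients are classical. Studying associated bundles through the scalar Laplacian of the principal bundle appears in [ST] and [BGV, Chapter 5], and rescaling the fibres appears in [BB]. The special case $\chi_k\le k$ of Lemma 2 is the Kato inequality for heat traces [HSU].

### Facts assumed

Besides the representation theory of $\mathrm{SU}(2)$, we use two textbook facts.

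**(A)** The scalar heat kernel of a closed Riemannian manifold is smooth and nonnegative.

**(B)** For a fixed Hermitian bundle of rank $k$ with unitary connection $\nabla$ over a closed Riemannian 3-manifold $X$,

$$\operatorname{Tr}e^{-t\nabla^*\nabla}=\frac{k}{(4\pi t)^{3/2}}\left(\operatorname{vol}(X)+\frac t6\int_X\mathrm{scal}+O(t^2)\right)\qquad(t\to0).$$

See [G, Theorem 4.1.6]. We apply (B) to only two bundles, neither of which depends on $m$.

From now on $n=m+1$ and $\tau=\tau_m$. Implied constants depend only on $X$ and $\Gamma$, never on $n$ or $t$.

## 2. Reduction to three heat traces

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put $X_a=\sigma_a/2$ and $Y_a=i\sigma_a/2$. The $Y_a$ span the Lie algebra of $K$. The $X_a$ form an orthonormal basis of $\mathfrak p=T_{eK}(G/K)$ for the metric of curvature $-1$. They satisfy

$$[X_a,X_b]=\sum_c\epsilon_{abc}Y_c,\qquad [Y_c,X_b]=\sum_a\epsilon_{abc}X_a.\tag{2}$$

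Regard $X_a,Y_a$ as vector fields on the closed manifold $P=\Gamma\backslash G$. They preserve Haar measure because $G$ is unimodular. The map $P\to X$ is a principal $K$-bundle, and the $X_a$ span the horizontal spaces of the Levi-Civita connection.

Let $V_k$ be the irreducible unitary $K$-module of dimension $k$, and put $E_k=P\times_KV_k$. Sections of $E_k$ are functions $u:P\to V_k$ with $u(pg)=g^{-1}u(p)$ for $g\in K$. On such functions,

$$B_k:=\nabla^*\nabla=-\sum_aX_a^2,\qquad -\sum_aY_a^2=\frac{k^2-1}{4}.\tag{3}$$

Write $\theta_k(t)=\operatorname{Tr}e^{-tB_k}$.

A section of the flat bundle is a $\Gamma$-equivariant map $\varphi:G/K\to V_n$. Setting $u(\Gamma g)=\tau(g)^{-1}\varphi(gK)$ identifies the flat bundle with $E_n$. The metric of $E_n$ is, by definition, the admissible metric. Under this identification the flat derivative in the direction $X_a$ becomes $D_a=X_a+\tau(X_a)$.

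**Lemma 1.** *For $n\ge6$, all the $\Delta_p$ are strictly positive, and*

$$\Theta(t)=e^{-n^2t/4}\left(e^{5t/4+nt}\,\theta_{n+2}(t)-2e^{t/4}\,\theta_n(t)+e^{5t/4-nt}\,\theta_{n-2}(t)\right).\tag{4}$$

*Proof.* We first derive Kuga's formula [MM, (6.9)] in this case. Twisted forms are $K$-equivariant functions $P\to\Lambda\mathfrak p^*\otimes V_n$. Let $e_a$ be exterior multiplication by the covector dual to $X_a$, and let $\iota_a$ be its adjoint.

We have $d=\sum e_aD_a$ and $d^*=\sum\iota_aD_a^*$. Here $D_a^*=-X_a+\tau(X_a)$, because $\tau(X_a)=-i\tau(Y_a)$ is Hermitian. Using $e_a\iota_b+\iota_be_a=\delta_{ab}$ and (2), we get

$$
\begin{aligned}
\Delta&=\sum_aD_a^*D_a+\sum_{a,b}e_a\iota_b\,[D_a,D_b^*]\\
&=\sum_a\big(\tau(X_a)^2-X_a^2\big)+\sum_c\big(\tau(Y_c)-Y_c\big)S_c,
\end{aligned}
$$

where $S_c=\sum_{a,b}\epsilon_{abc}e_a\iota_b$. By (2), $S_c$ is the action of $Y_c$ on $\Lambda\mathfrak p^*$. Equivariance of a form $u$ therefore gives $S_cu=-(\tau(Y_c)+Y_c)u$. Since $\sum\tau(X_a)^2=-\sum\tau(Y_a)^2=(n^2-1)/4$, it follows that

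$$\Delta=-\sum_aX_a^2+\sum_aY_a^2+\frac{n^2-1}{2}.$$

By (3), on a summand $V_k$ of $\Lambda^p\mathfrak p^*\otimes V_n$ this says

$$\Delta_p=B_k+w_k,\qquad w_k=\frac{2n^2-k^2-1}{4}.$$

For $p=0,3$ the only summand is $V_n$. For $p=1,2$ the Clebsch–Gordan rule gives $V_3\otimes V_n=V_{n+2}\oplus V_n\oplus V_{n-2}$. The shifts

$$w_n=\frac{n^2}4-\frac14,\qquad w_{n\pm2}=\frac{n^2}4\mp n-\frac54$$

are positive for $n\ge6$. Finally, $\Theta=\operatorname{Tr}e^{-t\Delta_1}-3\operatorname{Tr}e^{-t\Delta_0}$, which is (4). ∎

## 3. From characters to heat traces

Let $\chi_k$ be the character of $V_k$. It is real valued, and $\chi_1=1$.

**Lemma 2.** *If a finite real linear combination $f=\sum c_k\chi_k$ is nonnegative on $K$, then $\sum c_k\theta_k(t)\ge0$ for all $t>0$.*

*Proof.* For $\delta>0$, give $P$ the metric with orthonormal frame $X_a,\sqrt\delta\,Y_a$. Its volume is a multiple of Haar measure, so these fields are divergence free. The scalar Laplacian is therefore

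$$L=-\sum_aX_a^2-\delta\sum_aY_a^2.$$

Let $h_t$ be its heat kernel, and define $(R_fu)(p)=\int_Kf(g)\,u(pg)\,dg$, with $dg$ of total mass one. By (A),

$$\operatorname{Tr}(R_fe^{-tL})=\int_P\int_Kf(g)\,h_t(pg,p)\,dg\,dp\ \ge0.$$

By Schur orthogonality, $kR_{\chi_k}$ is the projection onto the $V_k$-isotypic part of $L^2(P)$. The map $\ell\otimes u\mapsto\ell\circ u$ identifies $V_k^*\otimes L^2(X,E_k)$ with this part. By (3), $L$ acts there as $k$ copies of $B_k+\delta(k^2-1)/4$. Hence

$$0\le\operatorname{Tr}(R_fe^{-tL})=\sum_kc_k\,e^{-\delta t(k^2-1)/4}\,\theta_k(t).$$

Let $\delta\to0$ in this finite sum. ∎

Put

$$v=\frac{\operatorname{vol}(X)}{(4\pi)^{3/2}},\qquad \rho=t+n^2t^2.$$

**Lemma 3.** *Uniformly for $n\ge3$ and $t>0$,*

$$
\begin{aligned}
\theta_n&=n\,v\,t^{-3/2}\,(1+O(\rho)),\\
\theta_{n+2}-\theta_{n-2}&=4\,v\,t^{-3/2}\,(1+O(\rho)),\\
\theta_{n+2}-2\theta_n+\theta_{n-2}&=O(n\,t^{1/2}).
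\end{aligned}
$$

*Proof.* For all $t>0$,

$$\theta_1=v\,t^{-3/2}\big(1+O(t+t^2)\big),\qquad 2\theta_1-\theta_2=O(t^{1/2}).\tag{5}$$

For $t\le1$ this is (B) for $E_1$ and $E_2$, since both displayed coefficients cancel in $2\theta_1-\theta_2$. For $t\ge1$ it holds because $\theta_1$ and $\theta_2$ are bounded there.

At an element of $K$ with eigenvalues $e^{\pm i\phi}$,

$$\chi_n=\sum_{j=0}^{n-1}\cos\big((n-1-2j)\phi\big),\qquad \chi_{n\pm2}-\chi_n=\pm2\cos\big((n\pm1)\phi\big).$$

Let $q=2\chi_1-\chi_2=4\sin^2(\phi/2)$. The inequality $|\sin jx|\le|j|\,|\sin x|$ for integers $j$ gives $0\le 2-2\cos j\phi\le j^2q$ and $\sin^2\phi\le q$. Consequently,

$$
\begin{aligned}
|\chi_n-n\chi_1|&\le n^3q,\\
|\chi_{n+2}-\chi_{n-2}-4\chi_1|&\le4n^2q,\\
|\chi_{n+2}-2\chi_n+\chi_{n-2}|=4\,|\sin n\phi\,\sin\phi|&\le4n\,q.
\end{aligned}
$$

An inequality $|f|\le Cq$ says that $Cq\pm f\ge0$. By Lemma 2, these three inequalities therefore remain true when each $\chi_k$ is replaced by $\theta_k(t)$ and $q$ by $2\theta_1(t)-\theta_2(t)$. Now insert (5). ∎

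## 4. Proof of the theorem

Let $n\ge10$. Regroup (4) as

$$e^{n^2t/4}\,\Theta=\alpha\,\theta_n+\beta\,(\theta_{n+2}-\theta_{n-2})+\gamma\,(\theta_{n+2}-2\theta_n+\theta_{n-2}),\tag{6}$$

where

$$\alpha=2e^{t/4}(e^t-1)+2e^{5t/4}(\cosh nt-1),\qquad \beta=e^{5t/4}\sinh nt,\qquad \gamma=e^{5t/4}\cosh nt.$$

For $x>0$, the power series show that $(e^x-1)/x$ lies in $[1,e^x]$, and that $(\sinh x)/x$ and $2(\cosh x-1)/x^2$ lie in $[1,\cosh x]$. Thus

$$1\le\frac{\alpha}{2t+n^2t^2}\le\gamma,\qquad 1\le\frac{\beta}{nt}\le\gamma.$$

Since $\log\cosh x\le x^2/2$, we also have $\gamma-1\le\gamma\log\gamma\le2\gamma\rho$. So either of these two ratios, multiplied by $1+O(\rho)$, is $1+O(\gamma\rho)$. Inserting Lemma 3 in (6) now gives

$$e^{n^2t/4}\,\Theta=v\,t^{-3/2}\,(6nt+n^3t^2)\,\big(1+O(\gamma\rho)\big)+O(\gamma\,n\,t^{1/2}).$$

We have $\rho=t(1+n^2t)$, and $\gamma\le e^{(n+5/4)t}\le e^{n^2t/8}$ because $n\ge10$. Hence, for all $t>0$,

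$$\Theta(t)=v\,\big(6n\,t^{-1/2}+n^3t^{1/2}\big)\,e^{-n^2t/4}+r_n(t),\tag{7}$$

where

$$|r_n(t)|\le C\,(n^2t)^{1/2}\,(1+n^2t)^2\,e^{-n^2t/8}$$

and $C$ is independent of $n$ and $t$.

Let $M(s)=\int_0^\infty\Theta(t)\,t^{s-1}\,dt$. By (7),

$$M(s)=6nv\,\Gamma\big(s-\tfrac12\big)\Big(\frac n2\Big)^{1-2s}+n^3v\,\Gamma\big(s+\tfrac12\big)\Big(\frac n2\Big)^{-1-2s}+\int_0^\infty r_n(t)\,t^{s-1}\,dt.$$

The last integral is holomorphic for $\operatorname{Re}s>-\frac12$. At $s=0$, the substitution $x=n^2t$ bounds its absolute value by

$$C\int_0^\infty x^{-1/2}(1+x)^2e^{-x/8}\,dx,$$

which is finite and independent of $n$.

So $M$ is regular at $0$. Since $1/\Gamma(s)=s+O(s^2)$, definition (1) becomes $\log T_X(\tau_m)=\frac12M(0)$. Using $\Gamma(-\frac12)=-2\sqrt\pi$ and $\Gamma(\frac12)=\sqrt\pi$, we obtain

$$\log T_X(\tau_m)=\frac{v\sqrt\pi}{2}\,(-6n^2+2n^2)+O(1)=-\frac{\operatorname{vol}(X)}{4\pi}\,n^2+O(1).$$

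As $n=m+1$, this proves the theorem. ∎

By the equality of analytic and Reidemeister torsion for unimodular representations [Mü1, Theorem 1], the same asymptotic formula holds for the Reidemeister torsions. In particular they determine $\operatorname{vol}(X)$, as in [Mü2].
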